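\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Law}{Law}

\title{A short pathwise proof of the mean-field limit\\
for reflected diffusions with prescribed average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coghi, Dreyer, Friz, Gajewski, Guhlke and Maurelli proved well-posedness and particle approximation for a McKean-Vlasov SDE which is reflected in an interval and has prescribed mean. We give a short proof by reducing both results to an equation for one real function of time, the shift common to all particles. The constraint on the mean bounds the modulus of continuity of this shift, and existence and convergence then follow from the Arzel\`a-Ascoli theorem. The proof needs no growth condition on the drift and improves the logarithmic rate of convergence to the sharp rate $N^{-1/4}$. We also correct the uniqueness statement in a degenerate case without noise.
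\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns $N$ diffusions which are reflected at the endpoints of $[0,1]$ and are steered by a common force, so that their average follows a given curve. Their limit as $N\to\infty$ was established in \cite{CDFGGM}. Our purpose is to give a simpler proof.

\textbf{The model and the results}. Given a drift $\mu$, a constant $\sigma\in\mr$ and a curve $q:[0,T]\to(0,1)$, the particles solve
\begin{align}\label{eq:intro_particles}
\rmd X^i_t=-\mu(X^i_t)\rmd t+\sigma\rmd W^i_t+\rmd K^N_t-\rmd k^i_t,\qquad \frac1N\sum_{i=1}^N X^i_t=q(t).
\end{align}
The reflection $k^i$ keeps $X^i$ in $[0,1]$, and the \emph{shift} $K^N$, the same for all $i$, enforces the constraint. The limit equation is
\begin{align}\label{eq:intro_limit}
\rmd \bar X_t=-\mu(\bar X_t)\rmd t+\sigma\rmd W_t+\rmd \bar K_t-\rmd \bar k_t,\qquad \E\bar X_t=q(t),
\end{align}
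with a deterministic shift $\bar K$. We prove strong well-posedness of \eqref{eq:intro_limit} (Theorem \ref{thm:wellposed}), convergence of the empirical measures on path space (Theorem \ref{thm:convergence}) and a rate for their time marginals (Proposition \ref{prop:rate}). These correspond to Theorems 9 and 10 and Proposition 12 of \cite{CDFGGM}; all references to that paper are to its arXiv version.

\textbf{Motivation}. The model describes the filling of storage particles in a lithium-ion battery \cite{DGH11,DHMRW15}. Its mathematical difficulty is that the shift contains the average of the reflection terms with coefficient exactly one. The Lipschitz estimates for the Skorokhod map therefore give no contraction.

\textbf{Background}. Reflected McKean-Vlasov SDEs with interaction in the coefficients go back to \cite{Szn84}. Constraints on the law are treated in \cite{BCGL20,Jab17}. For \eqref{eq:intro_particles} and \eqref{eq:intro_limit}, the only proof we know is that of \cite{CDFGGM}. It derives a sequence of $BV$ and H\"older moment bounds by It\^o calculus and deduces tightness of the laws of the empirical measures of triples (noise, position, drift plus reflection). It then identifies the limit points as possibly non-adapted solutions, and recovers a strong solution by a Yamada-Watanabe theorem for that class. The particles are constructed separately, from a theorem on reflection in moving domains.

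Three other works are close to ours in method. Barnes \cite{Bar20} obtains propagation of chaos for particles reflected from a Newtonian barrier from the convergence of the barrier. Baker, Hambly and Jettkant \cite{BHJ25} study $X=X_0+W-\alpha\E L+L$ on the half-line, with reflection term $L$, through the deterministic function $\E L$. Their results include the critical value $\alpha=1$, the analogue of \eqref{eq:intro_limit}, although their particles do not have a prescribed average. Atar \cite{Ata26} treats $\alpha<1$. For $0<\alpha<1$ he bounds the modulus of continuity of the averaged reflection by that of the noises, with a factor $(1-\alpha)^{-1}$.

\textbf{Novelty of this work}. The new ingredient is Lemma \ref{lem:osc}, a pathwise bound on the modulus of continuity of the shift which holds at the critical coefficient, with two boundaries and a singular drift. It removes the need for It\^o estimates, for tightness of random measures, for non-adapted solutions and for the Yamada-Watanabe argument. It also yields the construction of the particles. The only result on reflection that we quote is the solvability of the deterministic Skorokhod problem on $[0,1]$ without drift.

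\textbf{Method of proof}. Suppose that the shift rises by $\eta\le1$ in a time too short for the noise and the drift to matter. A particle at $x$ then ends at least at
\[
\min(x+\eta,1)\ \ge\ x+\eta(1-x).
\]
The right-hand side is affine in $x$. So the average rises by at least $\eta(1-q)$, however the particles are distributed. Since the average is the continuous function $q$, the rise $\eta$ must be small. Thus the shifts are equicontinuous. Each particle is a Lipschitz function of its own noise plus the shift, so no other compactness is needed.

The remaining ideas are borrowed. Regarding the particle system as a McKean-Vlasov equation driven by the empirical law of the noises is due to Tanaka \cite{Tan84}; see also \cite{CDFM20}. It is used in \cite{CDFGGM} for the rate. The $L^2$ cancellation in Lemma \ref{lem:stability} is the uniqueness argument of \cite{CDFGGM}. We treat drift and reflection as one monotone term, following C\'epa \cite{Cep98}, and bound its variation through the modulus of continuity of the input, as in \cite{Tan79}. Imposing the constraint on a time grid is in the spirit of Moreau's catching-up scheme \cite{Mor77}; see \cite{ENS16} for a time-discrete scheme for a related Fokker-Planck equation. For the rate we use the classical coupling with independent copies \cite{Szn91,BCGL20}.

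\textbf{Organization of the paper}. Section \ref{sec:setting} states the assumptions and the results, and Section \ref{sec:proof} proves them. The particle system is constructed in Appendix \ref{app}.

\section{The setting and the main results}\label{sec:setting}

For a path $f$ on $[0,T]$ we write $\|f\|$ for the supremum norm, $|f|_t$ for the total variation on $[0,t]$, and
\[
\osc(f,h)=\sup_{|t-s|\le h}|f_t-f_s|,\qquad [f]=\sup_{s\ne t}\frac{|f_t-f_s|}{|t-s|^{1/3}}.
\]
Let $\mc C$ be the space of continuous real paths starting in $[0,1]$, and $\mc C_0$ the space of those starting at $0$. We call $(x,k)$ a \emph{reflected pair} if $x\in C([0,T];[0,1])$, $k\in\mc C_0$ has bounded variation and, as measures on $[0,T]$,
\[
\rmd k\le0\ \text{ on }\{x<1\},\qquad \rmd k\ge0\ \text{ on }\{x>0\}.
\]
Equivalently, $\rmd k$ is carried by $\{x\in\{0,1\}\}$ and has the direction of the outer normal.

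We work on a probability space with a filtration $(\mc F_t)_t$ satisfying the usual conditions and with independent $(\mc F_t)_t$-Brownian motions $W,W^1,W^2,\dots$. Recall that $[W]$ has moments of all orders. The constant $\sigma$ may vanish.

\subsection{The particle system}

\begin{condition}\label{cond:mu}
The function $\mu:[0,1]\to\mr$ and its regularizations $\mu^\eps$ satisfy, for some $c\ge0$ and $0<\rho<1/2$:
\begin{enumerate}
\item[i)] On $(0,1)$, $\mu$ is locally Lipschitz and $\mu(x)+cx$ is nondecreasing.
\item[ii)] $\mu\le0$ on $(0,\rho)$, $\mu\ge0$ on $(1-\rho,1)$, and $\mu(0)=\mu(1)=0$.
\item[iii)] For $0<\eps<1/2$, $\mu^\eps=\mu$ on $[\eps,1-\eps]$. On $[0,1]$, $\mu^\eps$ is Lipschitz and $\mu^\eps(x)+cx$ is nondecreasing.
\end{enumerate}
\end{condition}

Regularizations always exist, for instance $\mu^\eps(x)=\mu((x\vee\eps)\wedge(1-\eps))$. We set $\mu^0=\mu$. Condition \ref{cond:mu} is weaker than the assumptions of \cite{CDFGGM}, which also include $C^2$ regularity and the boundedness of $x(1-x)\mu(x)$.

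\begin{condition}\label{cond:q}
The function $q$ is Lipschitz, and $\xi\le q\le1-\xi$ for some $\xi>0$.
\end{condition}

\begin{condition}\label{cond:x0N}
The initial data $X^{1,N}_0,\dots,X^{N,N}_0$ are $\mc F_0$-measurable, lie in $[0,1]$ and have average $q(0)$.
\end{condition}

For $0<\eps<1/2$, a solution of the particle system is a family of adapted processes $(X^i,k^i)=(X^{i,N,\eps},k^{i,N,\eps})$, $i=1,\dots,N$, which a.s.\ are reflected pairs and satisfy
\begin{align}\label{eq:particles}
\begin{aligned}
&X^i_t=X^{i,N}_0+\sigma W^i_t+K^N_t-Z^i_t,\qquad Z^i_t=\int_0^t\mu^\eps(X^i_s)\rmd s+k^i_t,\\
&K^N_t=q(t)-q(0)+\frac1N\sum_{j=1}^N(Z^j_t-\sigma W^j_t).
\end{aligned}
\end{align}
Given the first line, the second is equivalent to $\frac1N\sum_iX^i_t=q(t)$.

\begin{proposition}\label{prop:particles}
Under Conditions \ref{cond:mu}, \ref{cond:q} and \ref{cond:x0N}, the system \eqref{eq:particles} has a solution, and $(X^1,\dots,X^N)$ is pathwise unique.
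\end{proposition}

\subsection{The McKean-Vlasov SDE}\label{sec:MV}

\begin{condition}\label{cond:x0}
The initial datum $\bar X_0$ is $\mc F_0$-measurable, lies in $[0,1]$ and has mean $q(0)$.
\end{condition}

A solution of the McKean-Vlasov SDE is an adapted process $(\bar X,\bar k)$ which a.s.\ is a reflected pair and satisfies
\begin{align}\label{eq:MV}
\begin{aligned}
&\bar X_t=\bar X_0+\sigma W_t+\bar K_t-\bar Z_t,\qquad \bar Z_t=\int_0^t\mu(\bar X_s)\rmd s+\bar k_t,\\
&\bar K_t=q(t)-q(0)+\E\bar Z_t,\qquad \E\int_0^T|\mu(\bar X_s)|\rmd s+\E|\bar k|_T<\infty.
\end{aligned}
\end{align}
Again the formula for $\bar K$ is equivalent to $\E\bar X_t=q(t)$. The function $\bar K$ is continuous and of bounded variation, so $\bar X$ is a continuous semimartingale.

The convention $\mu(0)=\mu(1)=0$ may destroy the monotonicity of $\mu(x)+cx$ at the endpoints. We therefore name the property of solutions that will be used.

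\begin{definition}
Let $0\le\eps<1/2$. A reflected pair $(x,k)$ with $\int_0^T|\mu^\eps(x_s)|\rmd s<\infty$ is \emph{admissible} for $\mu^\eps$ if $z=\int_0^\cdot\mu^\eps(x_s)\rmd s+k$ satisfies, for every $a\in(0,1)$,
\begin{align}\label{eq:adm}
\begin{aligned}
\rmd z&\le\big(\mu^\eps(a)+c(a-x)\big)\rmd t\quad\text{on }\{x<a\},\\
\rmd z&\ge\big(\mu^\eps(a)+c(a-x)\big)\rmd t\quad\text{on }\{x>a\}.
\end{aligned}
\end{align}
A solution of \eqref{eq:MV} is admissible if a.s.\ its paths are admissible for $\mu$.
\end{definition}

By monotonicity, \eqref{eq:adm} is automatic if the drift is continuous on $[0,1]$, in particular if $\eps>0$. It is also automatic if $x$ spends zero time in $\{0,1\}$. This is the case for every solution of \eqref{eq:MV} when $\sigma\ne0$. Indeed, by the occupation times formula \cite[Corollary VI.1.6]{RY99}, the quadratic variation of a continuous semimartingale, here $\sigma^2\rmd t$, does not charge the times spent at a given point. Hence:
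\begin{align}\label{eq:automatic}
\text{if $\sigma\ne0$ or $\mu$ is continuous on $[0,1]$, every solution of \eqref{eq:MV} is admissible.}
\end{align}

\subsection{The main results}

\begin{theorem}\label{thm:wellposed}
Under Conditions \ref{cond:mu}, \ref{cond:q} and \ref{cond:x0}, equation \eqref{eq:MV} has a unique admissible solution $(\bar X,\bar k)$. It is adapted to the filtration generated by $\bar X_0$ and $W$. If $\sigma\ne0$, or if $\mu$ is continuous on $[0,1]$, it is the only solution.
\end{theorem}

\begin{remark}\label{rmk:counterexample}
In \cite{CDFGGM} uniqueness is stated without admissibility also when $\sigma=0$ and $\mu$ is discontinuous at an endpoint. In that case it can fail. Take $\sigma=0$, $q\equiv1/2$, $\bar X_0$ uniform on $\{0,1\}$ and $\mu(x)=(x-1/2)1_{0<x<1}$. All the assumptions of \cite{CDFGGM} hold, and both
\[
\bar X_t=\bar X_0\qquad\text{and}\qquad \bar X_t=\tfrac12+(\bar X_0-\tfrac12)e^{-t}
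\]
solve \eqref{eq:MV} with $\bar k=\bar K=0$. Only the second is admissible. The uniqueness proof in \cite{CDFGGM} uses the monotonicity of $\mu(x)+cx$ on the closed interval. If that is assumed, then $\mu$ is continuous by Condition \ref{cond:mu}-(ii), and Theorem \ref{thm:wellposed} gives uniqueness among all solutions.
\end{remark}

From now on $\bar X$ in the statements denotes the solution of Theorem \ref{thm:wellposed}.

\begin{theorem}\label{thm:convergence}
Assume Conditions \ref{cond:mu}, \ref{cond:q}, \ref{cond:x0N} and \ref{cond:x0}, and that $\frac1N\sum_i\delta_{X^{i,N}_0}\to\Law(\bar X_0)$ in probability. Then, as $(N,\eps)\to(\infty,0)$,
\[
\frac1N\sum_{i=1}^N\delta_{X^{i,N,\eps}}\longrightarrow\Law(\bar X)
\]
in probability, for the weak topology of measures on $C([0,T])$.
\end{theorem}

Let $\mc W_p$ be the $p$-Wasserstein distance on $[0,1]$.

\begin{proposition}\label{prop:rate}
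Assume in addition that $\mu$ is Lipschitz on $[0,1]$, and take $\mu^\eps=\mu$. Suppose that $\E\frac1N\sum_i|X^{i,N}_0-Y^i|=O(N^{-1/2})$ for some i.i.d.\ $\mc F_0$-measurable $Y^i$ with the law of $\bar X_0$. Then
\[
\E\sup_{t\le T}\mc W_2\Big(\frac1N\sum_{i=1}^N\delta_{X^i_t},\Law(\bar X_t)\Big)=O(N^{-1/4}).
\]
\end{proposition}

\begin{remark}
This covers the recentred data $X^{i,N}_0=Y^i-\frac1N\sum_jY^j+q(0)$, for which \cite{CDFGGM} obtains $O(1/\sqrt{\log N})$. The exponent $1/4$ is optimal for such data. Let $Y^i$ be uniform on $\{1/3,2/3\}$, and let $p_N$ be the frequency of $1/3$ among $Y^1,\dots,Y^N$. The distance at time $0$ is at least $\frac13|p_N-\frac12|^{1/2}-\frac13|p_N-\frac12|$, whose mean is of order $N^{-1/4}$ by the central limit theorem.
\end{remark}

\section{The proof}\label{sec:proof}

\subsection{The strategy}

\begin{itemize}
\item A particle with noise $w$ (initial datum included) and shift $K$ follows the path $\Gamma(w+K)$, for a deterministic Lipschitz map $\Gamma$.
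\item If $w$ has law $\nu$, the constraint is an equation $F(\nu,K)=q$ for $K\in\mc C_0$. An $L^2$ estimate gives uniqueness.
\item Approximate solutions of this equation are equicontinuous, and their limits are solutions.
\item Applied to piecewise linear shifts, the last fact gives existence. Applied to $K^N(\omega)$ for fixed $\omega$, it gives convergence.
\end{itemize}

\subsection{The one-particle equation}

We use the classical solution of the Skorokhod problem \cite{Tan79}: \emph{for every $y\in\mc C$ there is a unique reflected pair $(x,k)$ with $x=y-k$.} We write $x=S(y)$.

\begin{lemma}\label{lem:one}
For $0\le\eps<1/2$ and $y\in\mc C$ there is a unique pair $(x,k)$, admissible for $\mu^\eps$, with $x=y-z$. We write $x=\Gamma^\eps(y)$. Let also $x'=\Gamma^{\eps'}(y')=y'-z'$, and put $\delta=0$ if $\eps=\eps'$ and $\delta=\eps\vee\eps'$ otherwise. Then
\begin{align}
\rmd(z-z')&\le c(x'-x)\rmd t\quad\text{on }\{x'-x>\delta\},\label{eq:monotone}\\
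|x_t-x'_t|&\le e^{ct}\Big(2\sup_{s\le t}|y_s-y'_s|+\delta\Big).\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Estimates and uniqueness}. Take any two admissible pairs. If $x'_t-x_t>\delta$, there is $a\in(x_t,x'_t)$ with $\mu^\eps(a)=\mu^{\eps'}(a)$. Near $t$ we have $x<a<x'$, and subtracting the inequalities \eqref{eq:adm} gives \eqref{eq:monotone}. Integrate \eqref{eq:monotone} up to $t$, starting from the last earlier time at which $x'-x\le\delta$, or from $0$ if there is none. This gives
\[
x'_t-x_t\le\delta+2\sup_{s\le t}|y_s-y'_s|+c\int_0^t|x_s-x'_s|\rmd s,
\]
which is trivial if $x'_t-x_t\le\delta$. Symmetry and Gronwall's lemma give \eqref{eq:lip}, and hence uniqueness.

\textbf{Existence for $\eps>0$}. By \eqref{eq:lip} for the zero drift, $S$ is $2$-Lipschitz for the supremum norm on each $[0,t]$. So Picard iteration solves $x=S(y-\int_0^\cdot\mu^\eps(x_s)\rmd s)$.

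\textbf{Existence for $\eps=0$}. By \eqref{eq:lip}, $x^\eps=\Gamma^\eps(y)$ converges uniformly to some $x$ as $\eps\to0$. Then $z^\eps=y-x^\eps$ converges to $z:=y-x$. On a compact interval where $x<a$, the function $z^\eps-\int_0^\cdot(\mu(a)+c(a-x^\eps_s))\rmd s$ is nonincreasing for small $\eps$, and hence so is its limit. The case $x>a$ is symmetric. Since the open sets $\{x<2/3\}$ and $\{x>1/3\}$ cover $[0,T]$, the path $z$ has bounded variation, and it satisfies \eqref{eq:adm}. The same passage to the limit gives $\rmd z=\mu(x)\rmd t$ on $\{0<x<1\}$.

Set $\rmd k=1_{x\in\{0,1\}}\rmd z$. Since $\mu(0)=\mu(1)=0$, we have $\rmd z=\mu(x)\rmd t+\rmd k$ and
\begin{align}\label{eq:variation}
|z|_T=\int_0^T|\mu(x_s)|\rmd s+|k|_T.
\end{align}
On $\{x=0\}$, \eqref{eq:adm} gives $\rmd k\le ca\,\rmd t$ for all $a\in(0,\rho)$, so $\rmd k\le0$. Likewise $\rmd k\ge0$ on $\{x=1\}$.
\end{proof}

Put $\Gamma=\Gamma^0$. By \eqref{eq:lip}, $\Gamma$ is Lipschitz and $\Gamma(y)_t$ depends only on $y|_{[0,t]}$. For $0<r<1/2$ let $M_r=c+|\mu(r)|+|\mu(1-r)|$. Then \eqref{eq:adm} implies
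\begin{align}\label{eq:onesided}
\rmd z\le M_r\rmd t\ \text{ on }\{x<1-r\},\qquad \rmd z\ge-M_r\rmd t\ \text{ on }\{x>r\}.
\end{align}
For a probability measure $\nu$ on $\mc C$ and $K\in\mc C_0$, define the continuous function
\[
F(\nu,K)_t=\int_{\mc C}\Gamma(w+K)_t\,\nu(\rmd w).
\]
Finally set $\bar w=\bar X_0+\sigma W$ and $\bar\nu=\Law(\bar w)$. Every admissible solution of \eqref{eq:MV} satisfies
\begin{align}\label{eq:reduction}
\bar X=\Gamma(\bar w+\bar K),\qquad F(\bar\nu,\bar K)=q.
\end{align}

\subsection{Uniqueness and stability}

\begin{lemma}\label{lem:stability}
Let $K,K'\in\mc C_0$, and let $\lan\cdot\ran$ denote integration against $\nu(\rmd w)$. Write $x=\Gamma(w+K)=w+K-z$ and $x'=\Gamma(w+K')=w+K'-z'$. If $V=\lan|z|_T+|z'|_T\ran$ is finite, then
\[
\sup_{t\le T}\lan|x_t-x'_t|^2\ran\le e^{2cT}(1+2V)\,\|F(\nu,K)-F(\nu,K')\|.
\]
\end{lemma}

\begin{proof}
Let $D=x-x'$ and $g=z-z'$. Since $D+g=K-K'$ does not depend on $w$, we have $D-\lan D\ran=\lan g\ran-g$. This is a continuous path of bounded variation starting at $0$, so the chain rule gives
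\[
\lan D_t^2\ran-\lan D_t\ran^2=2\Big\lan\int_0^t(D-\lan D\ran)(\rmd\lan g\ran-\rmd g)\Big\ran.
\]
The term with $\rmd\lan g\ran$ vanishes by Fubini's theorem. By \eqref{eq:monotone} and symmetry, $-D\,\rmd g\le cD^2\rmd t$. Therefore
\[
\lan D_t^2\ran\le\|\lan D\ran\|^2+2V\|\lan D\ran\|+2c\int_0^t\lan D_s^2\ran\rmd s.
\]
Since $\lan D\ran=F(\nu,K)-F(\nu,K')$ is bounded by $1$, Gronwall's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:wellposed}]
By \eqref{eq:automatic} it suffices to compare two admissible solutions $(\bar X,\bar k)$ and $(\bar X',\bar k')$. Lemma \ref{lem:stability} and \eqref{eq:reduction} give $\bar X=\bar X'$. Hence $\bar k-\bar k'$ a.s.\ equals the deterministic function $\kappa=\bar K-\bar K'\in\mc C_0$. We show that $\kappa$ takes only countably many values, which forces $\kappa=0$.

Let $B=\{t:\bar X_t\in\{0,1\}\text{ a.s.}\}$. If $t\notin B$, then with positive probability $\bar k$ and $\bar k'$ are constant near $t$, and thus so is $\kappa$. So $\kappa$ takes countably many values outside $B$.

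Choose $h>0$ with $P(\osc(\bar X,h)\ge\rho)<\xi/2$, and let $s<t\le s+h$ with $s,t\in B$. If $\bar X_s=1$ and $\osc(\bar X,h)<\rho$, then a.s.\ $\bar X_t=1$ and $\bar Z$ is nondecreasing on $[s,t]$, so that
\[
G:=\sigma(W_t-W_s)+\bar K_t-\bar K_s\ge0.
\]
Now $G$ is independent of $\bar X_s$, and $P(\bar X_s=1)=q(s)\ge\xi$. Hence $P(G<0)<1/2$, and the symmetry of $W_t-W_s$ gives $\bar K_t\ge\bar K_s$. The same argument at the endpoint $0$ gives $\bar K_t\le\bar K_s$. So $\bar K$ takes finitely many values on $B$, and the same holds for $\bar K'$.
\end{proof}

\subsection{Compactness for the shifts}

\subsubsection{$BV$ estimate}

\begin{lemma}\label{lem:BV}
Let $M=M_{1/3}$, and let $K\in\mc C_0$ and $h>0$ satisfy $\osc(K,h)+Mh\le1/6$. Then for every $w\in\mc C$ the path $z=w+K-\Gamma(w+K)$ satisfies
\[
|z|_T\le2\big(1+T/h+T(6[w])^3\big).
\]
\end{lemma}

\begin{proof}
We may assume $[w]<\infty$. Let $y=w+K$ and $x=\Gamma(y)$. Divide $[0,T]$ into $n=1+\lfloor T/h+T(6[w])^3\rfloor$ intervals of length $\ell=T/n$, so that $\osc(y,\ell)+M\ell<1/3$. By \eqref{eq:onesided}, $|\rmd z|\le M\rmd t$ while $1/3<x<2/3$. So $x$ cannot cross $[1/3,2/3]$ within one interval. On each interval, therefore, either $\rmd z\le M\rmd t$ throughout or $\rmd z\ge-M\rmd t$ throughout. The variation of $z$ there exceeds the modulus of its increment by at most $2M\ell$, so it is at most $1+\osc(y,\ell)+2M\ell\le2$.
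\end{proof}

\subsubsection{Oscillation estimate}

The effect of drift and noise during a time $h$ is measured by
\[
\beta(h)=\inf_{0<r<1/2}(r+M_rh),\qquad \theta_\nu(h)=\beta(h)+\int_{\mc C}\big(1\wedge\osc(w,h)\big)\nu(\rmd w).
\]
Both tend to $0$ as $h\to0$, for every $\nu$.

\begin{lemma}\label{lem:osc}
Let $K\in\mc C_0$, $m=F(\nu,K)$, $s\le t\le s+h$ and $\eta=1\wedge|K_t-K_s|$. Then
\begin{align}\label{eq:push}
\begin{aligned}
m_t-m_s&\ge\eta(1-m_s)-\theta_\nu(h)&&\text{if }K_t=\max\nolimits_{[s,t]}K,\\
m_s-m_t&\ge\eta\,m_s-\theta_\nu(h)&&\text{if }K_t=\min\nolimits_{[s,t]}K.
\end{aligned}
\end{align}
Consequently,
\begin{align}\label{eq:modulus}
\xi\,\big(1\wedge\osc(K,h)\big)\le\osc(q,h)+\theta_\nu(h)+3\|m-q\|.
\end{align}
\end{lemma}

\begin{proof}
Suppose that $K_t=\max_{[s,t]}K$, and let $x=\Gamma(w+K)$ and $0<r<1/2$. If $x<1-r$ on $[s,t]$, then \eqref{eq:onesided} gives
\[
x_t\ge x_s+\eta-\osc(w,h)-M_rh.
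\]
Otherwise let $u$ be the last time in $[s,t]$ with $x_u\ge1-r$. Since $K_t\ge K_u$, \eqref{eq:onesided} on $(u,t]$ gives
\[
x_t\ge1-r-\osc(w,h)-M_rh.
\]
Both $x_s+\eta$ and $1$ are at least $x_s+\eta(1-x_s)$. Optimizing in $r$, we obtain
\begin{align}\label{eq:push_path}
x_t-x_s\ge\eta(1-x_s)-\beta(h)-\big(1\wedge\osc(w,h)\big),
\end{align}
where the truncation at $1$ is allowed because $x_t\ge0$. Integration against $\nu$ gives the first line of \eqref{eq:push}. The second line is symmetric.

For \eqref{eq:modulus}, choose $s\le t\le s+h$ with $|K_t-K_s|=\osc(K,h)$. Then $K_t$ is the maximum or the minimum of $K$ on $[s,t]$. Replace $m$ by $q$ in \eqref{eq:push}, at the cost $3\|m-q\|$, and use $\xi\le q\le1-\xi$.
\end{proof}

\begin{lemma}\label{lem:compact}
Suppose that $\nu_n\to\nu$ weakly, $K^n\in\mc C_0$ and $\|F(\nu_n,K^n)-q\|\to0$. Then a subsequence of $(K^n)$ converges uniformly to some $K\in\mc C_0$ with $F(\nu,K)=q$. Along it, the law of $\Gamma(w+K^n)$ under $\nu_n$ converges weakly to the law of $\Gamma(w+K)$ under $\nu$.
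\end{lemma}

\begin{proof}
The function $w\mapsto1\wedge\osc(w,h)$ is bounded and continuous. So \eqref{eq:modulus} gives
\[
\xi\limsup_n\big(1\wedge\osc(K^n,h)\big)\le\osc(q,h)+\theta_\nu(h),
\]
and the right-hand side tends to $0$ with $h$. By the Arzel\`a-Ascoli theorem, $K^n\to K$ along a subsequence. By \eqref{eq:lip}, the maps $\Gamma(\cdot+K^n)$ then converge uniformly on $\mc C$ to the continuous map $\Gamma(\cdot+K)$. Hence the laws converge, and so do their means at each time.
\end{proof}

\subsection{Existence and convergence of the particle system}

\begin{lemma}\label{lem:exist}
If $\int w_0\,\nu(\rmd w)=q(0)$, then there is $K\in\mc C_0$ with $F(\nu,K)=q$.
\end{lemma}

\begin{proof}
Let $h=T/n$, with $n$ so large that $\theta_\nu(h)\le\xi$. We construct a piecewise linear $K^n$ such that $m=F(\nu,K^n)$ equals $q$ at the multiples of $h$. At time $0$ this is the hypothesis. Given $K^n$ up to a grid point $s$, extend it linearly to $[s,s+h]$ with increment $\lambda\in[-1,1]$. The value $m_{s+h}$ is continuous in $\lambda$. By \eqref{eq:push}, it is at least $1-\xi$ for $\lambda=1$ and at most $\xi$ for $\lambda=-1$. So some $\lambda$ gives $m_{s+h}=q(s+h)$.

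Let $t\in[s,s+h]$. If $\lambda\ge0$, then \eqref{eq:push} on $[s,t]$ and on $[t,s+h]$ gives
\[
q(s)-\theta_\nu(h)\le m_t\le q(s+h)+\theta_\nu(h).
\]
If $\lambda<0$, the same holds with $q(s)$ and $q(s+h)$ exchanged. Thus $\|F(\nu,K^n)-q\|\le\osc(q,h)+\theta_\nu(h)\to0$, and Lemma \ref{lem:compact} applies with $\nu_n=\nu$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:wellposed}]
Let $K\in\mc C_0$ be any solution of $F(\bar\nu,K)=q$; there is one by Lemma \ref{lem:exist}. Let $(\bar X,\bar k)$ be the admissible pair of Lemma \ref{lem:one} for $\eps=0$ and $y=\bar w+K$. Since $K$ is deterministic, \eqref{eq:lip} shows that $\bar X$, and with it $\bar k$, is adapted to the filtration of $\bar w$. The integrability required in \eqref{eq:MV} follows from \eqref{eq:variation}, Lemma \ref{lem:BV} and $\E([W]^3)<\infty$. Taking expectations in $\bar X=\bar w+K-\bar Z$ gives $K_t=q(t)-q(0)+\E\bar Z_t$. So $(\bar X,\bar k)$ solves \eqref{eq:MV} with $\bar K=K$.
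\end{proof}

Together with uniqueness, this proof shows that $\bar K$ is the only solution of $F(\bar\nu,K)=q$ in $\mc C_0$.

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
Set $w^i=X^{i,N}_0+\sigma W^i$ and $\nu_N=\frac1N\sum_i\delta_{w^i}$. The paths $X^i=\Gamma^\eps(w^i+K^N)$ have average $q$. So \eqref{eq:lip} gives, a.s.,
\begin{align}\label{eq:approx}
\max_i\|X^i-\Gamma(w^i+K^N)\|\le e^{cT}\eps,\qquad \|F(\nu_N,K^N)-q\|\le e^{cT}\eps.
\end{align}

Let $f\in C_b(\mc C)$, and define the continuous function $\tilde f(a)=\E f(a+\sigma W)$ on $[0,1]$. Given $\mc F_0$, the variables $f(w^i)$ are independent with means $\tilde f(X^{i,N}_0)$. Hence $\int f\rmd\nu_N-\frac1N\sum_i\tilde f(X^{i,N}_0)\to0$ in $L^2$, and so $\int f\rmd\nu_N\to\E\tilde f(\bar X_0)=\int f\rmd\bar\nu$ in probability. Countably many $f$ determine weak convergence. Therefore every sequence $(N,\eps)\to(\infty,0)$ has a subsequence along which $\nu_N\to\bar\nu$ a.s.

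Fix $\omega$ for which this convergence and \eqref{eq:approx} hold. Lemma \ref{lem:compact} applies to every further subsequence of $(\nu_N(\omega),K^N(\omega))$, and the limiting shift is always $\bar K$. Hence $K^N(\omega)\to\bar K$, and the empirical measure of the paths $\Gamma(w^i+K^N)$ converges to $\Law(\bar X)$. By \eqref{eq:approx}, so does that of the paths $X^i$. Every sequence thus has a subsequence with a.s.\ convergence, which proves convergence in probability.
\end{proof}

\subsection{The rate of convergence}

We use two standard facts about a separable Hilbert space $H$. First, for i.i.d.\ centred $\zeta_i$ in $H$,
\begin{align}\label{eq:MZ}
\E\Big\|N^{-1/2}\sum_{i=1}^N\zeta_i\Big\|_H^8\le C\,\E\|\zeta_1\|_H^8,
\end{align}
by symmetrization and the Khintchine-Kahane inequality \cite[Lemma 6.3, Theorem 4.7]{LT91}. Second, by Kolmogorov's criterion \cite[Theorem I.2.1]{RY99}, a continuous $H$-valued process with $\E\|U_0\|_H^8\le C$ and $\E\|U_t-U_s\|_H^8\le C|t-s|^{4/3}$ has $\E\sup_{t\le T}\|U_t\|_H$ bounded in terms of $C$ and $T$. Below, $C$ denotes constants independent of $N$.

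\begin{proof}[Proof of Proposition \ref{prop:rate}]
We keep the notation $w^i$ and $\nu_N$. Now $\Gamma^\eps=\Gamma$, so $F(\nu_N,K^N)=q$.

\textbf{Moment bounds}. Since $\mu$ is bounded, $\beta(h)\le Ch$. By \eqref{eq:modulus}, whenever $F(\nu,K)=q$,
\[
1\wedge\osc(K,h)\le C\Big(1+\int[w]\,\nu(\rmd w)\Big)h^{1/3}.
\]
For $\nu=\bar\nu$ this gives $[\bar K]<\infty$. Then \eqref{eq:push_path} and its mirror image, applied with noise $\bar w+\bar K$ and zero shift, give $[\bar X]\le C(1+[W])$. For $\nu=\nu_N$ it shows that Lemma \ref{lem:BV} applies to $K^N$ with $1/h=C(1+\int[w]\,\nu_N(\rmd w))^3$. So the quantity $V=V_N$ of Lemma \ref{lem:stability}, for the measure $\nu_N$ and the shifts $K^N$ and $\bar K$, satisfies
\[
\E V_N\le C\,\E\Big(1+\int[w]^3\,\nu_N(\rmd w)\Big)\le C.
\]

\textbf{Independent copies}. The processes $\bar X^i=\Gamma(Y^i+\sigma W^i+\bar K)$ are independent copies of $\bar X$. In $H=L^2(0,1)$ consider the continuous process
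\[
U_t(a)=N^{-1/2}\sum_{i=1}^N\big(1_{\bar X^i_t\le a}-P(\bar X_t\le a)\big).
\]
We have $\|1_{x\le\cdot}-1_{x'\le\cdot}\|_H^2=|x-x'|$. So \eqref{eq:MZ} gives $\E\|U_0\|_H^8\le C$ and
\[
\E\|U_t-U_s\|_H^8\le C\,\E|\bar X_t-\bar X_s|^4\le C|t-s|^{4/3}.
\]
Thus $\E\sup_t\|U_t\|_H\le C$. Let $\tilde X^i=\Gamma(w^i+\bar K)$. Since $\mc W_1$ is the $L^1$ distance between distribution functions, \eqref{eq:lip} gives
\[
\Delta_N:=\sup_{t\le T}\mc W_1\Big(\frac1N\sum_i\delta_{\tilde X^i_t},\Law(\bar X_t)\Big)\le N^{-1/2}\sup_{t\le T}\|U_t\|_H+\frac CN\sum_i|X^{i,N}_0-Y^i|.
\]
Hence $\E\Delta_N\le CN^{-1/2}$.

\textbf{Conclusion}. We have $\|F(\nu_N,\bar K)-q\|\le\Delta_N$. So Lemma \ref{lem:stability} gives $\frac1N\sum_i|X^i_t-\tilde X^i_t|^2\le C(1+V_N)\Delta_N$ for all $t$. Since $\mc W_2^2\le\mc W_1$ on $[0,1]$, the triangle inequality yields
\[
\sup_{t\le T}\mc W_2\Big(\frac1N\sum_i\delta_{X^i_t},\Law(\bar X_t)\Big)\le C(1+V_N)^{1/2}\Delta_N^{1/2}.
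\]
By the Cauchy-Schwarz inequality, the expectation is at most $CN^{-1/4}$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop:particles}}\label{app}

Fix $N$ and $\eps>0$. The proofs of Lemmas \ref{lem:stability}, \ref{lem:osc}, \ref{lem:compact} and \ref{lem:exist} use only \eqref{eq:adm} and Lemma \ref{lem:one}, so they hold with $(\mu^\eps,\Gamma^\eps)$ in place of $(\mu,\Gamma)$.

\textbf{The positions}. Let $w^1,\dots,w^N\in\mc C$ have initial average $q(0)$, and take $\nu=\frac1N\sum_i\delta_{w^i}$. Lemma \ref{lem:exist} gives $K$ such that the paths $x^i=\Gamma^\eps(w^i+K)$ have average $q$. In Lemma \ref{lem:stability}, $V$ is now a finite sum of finite terms. That lemma, applied on $[0,t]$, shows that $(x^i|_{[0,t]})_i$ is determined by $(w^i|_{[0,t]})_i$, whichever $K$ is chosen. By Lemma \ref{lem:compact} and \eqref{eq:lip}, the map $(w^i)_i\mapsto(x^i)_i$ is continuous.

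Taking $w^i=X^{i,N}_0+\sigma W^i$, we get pathwise uniqueness and adapted processes $X^i$. For each $\omega$ they satisfy \eqref{eq:particles} with some reflection terms $k^i(\omega)$. These terms need not be unique, and it remains to choose them adapted.

\textbf{The reflection terms}. The differences $\ell^i=k^i-k^1$ are adapted, because the shift cancels in $X^i-X^1$. Let $A_t=t+\sum_i|\ell^i|_t$. By Lebesgue's differentiation theorem, $\rmd\ell^i=u^i\rmd A$ with the bounded, progressively measurable density
\[
u^i_t=\limsup_{n\to\infty}\frac{\ell^i_t-\ell^i_{(t-1/n)^+}}{A_t-A_{(t-1/n)^+}}\quad(t>0),\qquad u^i_0=0.
\]
On $\{X^i<1,\,X^j>0\}$ we have $\rmd(k^i-k^j)\le0$, that is, $u^i\le u^j$ $\rmd A$-a.e. Define
\[
\hat k^i_t=\int_0^t\Big(u^i_s-\min_{j:\,X^j_s>0}u^j_s\Big)\rmd A_s.
\]
The minimum is over a nonempty set because $q>0$. The process $\hat k^i$ is adapted, with $\rmd\hat k^i\ge0$ on $\{X^i>0\}$ and $\rmd\hat k^i\le0$ on $\{X^i<1\}$. Moreover $\hat k^i-\hat k^j=k^i-k^j$. Once the formula for $K^N$ is substituted into the first line of \eqref{eq:particles}, only these differences appear. Hence $(X^i,\hat k^i)_i$ is a solution. \qed

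\end{document}
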